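\documentclass[a4paper,twoside,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OF}{O_F^+}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal E}
\newcommand{\Fou}{\mathcal F}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[A short proof of sharp hypercontractivity for $O_F^+$]
{A short proof of sharp hypercontractivity for free orthogonal quantum groups
of Kac type}
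\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_t=e^{-tL}$ be the heat semigroup, normalized to have spectral gap one,
on a free orthogonal quantum group $O_F^+$ of Kac type and of any matrix size
$N\geq2$. Zhang \cite{Zha26} proved that, for $1<p\leq r<\infty$, the map $P_t$
is a contraction from $L_p$ to $L_r$ exactly when
$t\geq\frac12\log\frac{r-1}{p-1}$. We give a short proof of this theorem and of
the equivalent logarithmic Sobolev inequality. The new ingredients are a union
bound for three commuting projections and an exact expression of the
eigenvalues of $I+L$ as sums of squares. The proof needs no explicit
Clebsch--Gordan or theta-net formula, no estimate of $q$-products, and no rapid
decay inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}

A Markov semigroup is hypercontractive if, after a finite time, it maps $L_p$
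contractively into a smaller space $L_r$. By Gross's theorem \cite{Gro75},
finding the optimal time amounts to finding the best constant in a logarithmic
Sobolev inequality. In noncommutative $L_p$-spaces this problem has been
solved, for instance, for fermions \cite{CL93}, for free Gaussians
\cite{Bia97}, and recently for free groups \cite{XZ26,Yao26a} and quantum tori
\cite{Yao26b}.

This paper concerns the free orthogonal quantum groups of Van Daele and Wang
\cite{VDW96}. Throughout, $N\geq2$ and $F\in GL_N(\C)$ satisfies
\begin{equation}\label{eq:F}
  F^*F=I_N,\qquad F\overline F=\pm I_N.
\end{equation}
The compact quantum group $\OF$ is generated by the entries of a unitary matrix
$u=(u_{ij})$ with $u=F\overline uF^{-1}$, where $\overline u=(u_{ij}^*)$.
Because $F$ is unitary, $\OF$ is of Kac type: its Haar state $h$ is a trace.
We write $L_\infty(\OF)$ for the von Neumann algebra generated in the GNS
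representation of $h$, and $L_p(\OF)$ for the spaces with norm
$\|x\|_p=h(|x|^p)^{1/p}$.

The irreducible representations of $\OF$ form a sequence $(u^k)_{k\geq0}$. Let
$V_k$ be the span of the entries of $u^k$. The normalized heat semigroup
$P_t=e^{-tL}$ of \cite{CFK14,BVY21} is given by
\[
  L|_{V_k}=\alpha_kI_{V_k},\qquad \alpha_k=\frac{NU_k'(N)}{U_k(N)},
\]
where the Chebyshev polynomials $U_k$ are defined by
$\sum_{k\geq0}U_k(x)z^k=(1-xz+z^2)^{-1}$. Its Dirichlet form is
$\E(x,x)=\|L^{1/2}x\|_2^2$, with domain $D(\E)=D(L^{1/2})$.

\subsection{Sharp hypercontractivity and logarithmic Sobolev inequality}

Our purpose is to give a simpler proof of the following two results of Zhang
\cite[Theorems~1.1 and~1.2]{Zha26}.

\begin{theorem}[Sharp hypercontractivity]\label{thm:hc}
Assume \eqref{eq:F}. For all $1<p\leq r<\infty$ and $t\geq0$,
\[
  \|P_t:L_p(\OF)\to L_r(\OF)\|\leq1
  \quad\Longleftrightarrow\quad
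  t\geq\frac12\log\frac{r-1}{p-1}.
\]
\end{theorem}

For $y\geq0$, write $\Ent(y)=h(y\log y)-h(y)\log h(y)$, with $0\log0=0$.

\begin{theorem}[Sharp logarithmic Sobolev inequality]\label{thm:lsi}
Assume \eqref{eq:F}. Then
\[
  \Ent(|x|^2)\leq2\E(x,x),\qquad x\in D(\E),
\]
and $2$ cannot be replaced by a smaller constant.
\end{theorem}

Non-sharp bounds for the optimal time had been obtained by Franz, Hong, Lemeux,
Ulrich and Zhang \cite{FHLUZ17} and by Brannan, Vergnioux and Youn
\cite{BVY21}, and Theorem~\ref{thm:hc} settled a conjecture from the latter
paper. It contains the theorem of Mueller and Weissler \cite{MW82} for the
sphere $S^3\cong SU(2)$. The paper \cite{Zha26} also proves Beckner
inequalities and a refinement for $N=2$, which we do not discuss.

The proof in \cite{Zha26} uses the cubic majorant of Frank and Ivanisvili
\cite{FI26}, as developed by Xie and Zhang \cite{XZ26}, to reduce the problem
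to a third-moment estimate. Most of the work lies in that estimate. For
$N\geq3$ it starts from a block inequality of \cite{BVY21} and the formula for
the Temperley--Lieb theta net. The resulting ratio of quantum factorials is
bounded by an infinite $q$-product, and a further lemma shows that the
eigenvalues absorb the loss. The case $N=2$ has its own block inequality and
absorption estimate. Finally, rapid decay is used to pass from polynomials to
the form domain.

\subsection{A trilinear Sobolev inequality}

We derive both theorems from the following inequality, in which
$\|x\|_\E^2=\|x\|_2^2+\E(x,x)$.

\begin{theorem}[Trilinear Sobolev inequality]\label{thm:sobolev}
Assume \eqref{eq:F}. For all $a,b,c\in L_\infty(\OF)\cap D(\E)$,
\begin{equation}\label{eq:sobolev}
  |h(abc)|\leq\|a\|_\E\|b\|_\E\|c\|_\E.
\end{equation}
\end{theorem}

When $a=b=c$ is a self-adjoint polynomial, \eqref{eq:sobolev} is an equivalent
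form of Zhang's third-moment estimate. What is new is its proof, which rests on
two observations. Let $d_k=U_k(N)$ be the dimension of $u^k$, let $d_{-1}=0$,
and for $l,m\geq0$ put
\begin{equation}\label{eq:weights}
  \varepsilon_{lm}=\frac{d_{l-1}d_{m-1}}{d_ld_m},
  \qquad
  w_{lm}=\left(\frac{1+\varepsilon_{lm}}{1-\varepsilon_{lm}}\right)^{1/2}.
\end{equation}
The first observation is the identity
\[
  1+\alpha_k=\sum_{l+m=k}w_{lm}^2,
\]
valid for every $N\geq2$. It reduces \eqref{eq:sobolev} to the bound
\[
  |h(abc)|\leq w_{lm}w_{mn}w_{nl}\|a\|_2\|b\|_2\|c\|_2,
  \qquad a\in V_{l+m},\ b\in V_{m+n},\ c\in V_{n+l},
\]
and leaves no loss to be absorbed. The second observation is that this bound
does not require the value of the theta net. The theta net is the squared norm
of the image of an explicit vector under three commuting projections. Taken one
at a time, these projections remove the fractions $\varepsilon_{lm}$,
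$\varepsilon_{mn}$ and $\varepsilon_{nl}$ of the squared norm. Together they
remove at most the sum of these fractions, and this suffices for all $N\geq3$.
For $N=2$ a direct Cauchy--Schwarz estimate gives the same bound with the same
weights.

Trilinearity has a further benefit. Inequality \eqref{eq:sobolev} extends from
polynomials to bounded elements one variable at a time, so rapid decay is not
needed.

The other ideas in the proof are borrowed. The Hilbert--Schmidt bound
\eqref{eq:numerator} is of the kind used by Vergnioux \cite{Ver07} to prove
rapid decay; see also \cite{BVY21}. Summing the blocks as the trace of a
product of weighted Hankel matrices, and the bound \eqref{eq:N2} used for
$N=2$, come from \cite[Sections~3 and~4]{Zha26}. Section~\ref{sect:lsi} is a
condensed form of the cubic-majorant argument of \cite{FI26,XZ26,Zha26},
combined with a shift by a constant that appears in \cite[Section~7]{Zha26}.

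\subsection{Organization}

Section~\ref{sect:prelim} lists the standard facts that we use and proves the
eigenvalue identity. Theorem~\ref{thm:sobolev} is proved in
Section~\ref{sect:sobolev}, and the logarithmic Sobolev inequality for bounded
positive elements in Section~\ref{sect:lsi}. Section~\ref{sect:hc} deduces
Theorems~\ref{thm:hc} and~\ref{thm:lsi}. That last step is standard, and is
written out to keep the paper self-contained.

\section{Preliminaries}\label{sect:prelim}

\subsection{Representations of \texorpdfstring{$O_F^+$}{O(F)+}}

We use the Peter--Weyl theory of compact quantum groups \cite{Wor87,NT13} and
Banica's fusion rules \cite{Ban96}, in the following form. All representations
are finite-dimensional and unitary. The tensor product $v\otimes v'$ has
entries $v_{ij}v'_{i'j'}$, and a vector $\xi$ is \emph{fixed} by $v$ if
$v(\xi\otimes\1)=\xi\otimes\1$. Inner products are linear in the second
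variable, and $\|\cdot\|_{S_2}$ is the Hilbert--Schmidt norm.

\begin{enumerate}
\item[(R1)] The representation $u^k$ acts on $H_k=\C^{d_k}$, with standard
basis $(e_i)$. We have $u^0=\1$, $u^1=u$, and
\[
  u^l\otimes u^m\simeq u^{|l-m|}\oplus u^{|l-m|+2}\oplus\cdots\oplus u^{l+m}.
\]
\item[(R2)] Since $\OF$ is of Kac type, the conjugate
$\overline{u^k}=((u^k_{ij})^*)$ is unitary. It is unitarily equivalent to
$u^k$. In particular, $V_k^*=V_k$.
\item[(R3)] The elements $\sqrt{d_k}\,u^k_{ij}$ form an orthonormal basis of
$L_2(\OF)$. Their span $\Pol(\OF)$ is a $*$-algebra, dense in $L_p(\OF)$ for
$p<\infty$, whose elements we call polynomials. We write $x_k$ for the
component of $x\in L_2(\OF)$ in $V_k$.
\item[(R4)] For any representation $v$, the operator $(\id\otimes h)(v)$ is the
orthogonal projection onto the fixed vectors of $v$.
\end{enumerate}

Taking dimensions in (R1) gives $d_{k+1}=Nd_k-d_{k-1}$ and
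$d_ld_m=d_{l+m}+d_{l-1}d_{m-1}$. Thus
\begin{equation}\label{eq:dim}
  1-\varepsilon_{lm}=\frac{d_{l+m}}{d_ld_m}>0,
  \qquad
  w_{lm}^2=\frac{d_ld_m+d_{l-1}d_{m-1}}{d_{l+m}}\geq1.
\end{equation}
By (R1) and (R2), the fixed space of $u^{k_1}\otimes u^{k_2}\otimes u^{k_3}$ is
one-dimensional if
\begin{equation}\label{eq:admissible}
  (k_1,k_2,k_3)=(l+m,m+n,n+l)\quad\text{for some integers }l,m,n\geq0,
\end{equation}
and is zero otherwise. The integers $l,m,n$ are unique when they exist.

Let $v\simeq u^k$. By (R3), each $a\in V_k$ can be written as
\begin{equation}\label{eq:plancherel}
  a=\Fou_v(X):=\sum_{i,j}X_{ji}v_{ij},
  \qquad\text{with}\quad \|X\|_{S_2}=\sqrt{d_k}\,\|a\|_2.
\end{equation}
Now take $v_j\simeq u^{k_j}$ for $j=1,2,3$, and let $a=\Fou_{v_1}(X)$,
$b=\Fou_{v_2}(Y)$ and $c=\Fou_{v_3}(Z)$. Then
\[
  h(abc)=\Tr\bigl[(X\otimes Y\otimes Z)\,
  (\id\otimes h)(v_1\otimes v_2\otimes v_3)\bigr].
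\]
By (R4), this vanishes unless \eqref{eq:admissible} holds, and in that case
\begin{equation}\label{eq:triple}
  h(abc)=\frac{\ip{\xi}{(X\otimes Y\otimes Z)\xi}}{\|\xi\|^2}
\end{equation}
for \emph{any} nonzero fixed vector $\xi$ of $v_1\otimes v_2\otimes v_3$.

\subsection{The normalized heat semigroup}

The maps $P_t$ are unital, completely positive and $h$-preserving on
$L_\infty(\OF)$, and self-adjoint on $L_2(\OF)$ \cite{CFK14,BVY21}. We have
$\alpha_0=0$, $\alpha_1=1$ and $\E(x,x)=\sum_k\alpha_k\|x_k\|_2^2$.

\begin{lemma}[Eigenvalue identity]\label{lem:identity}
For every $k\geq0$,
\[
  1+\alpha_k=\sum_{\substack{l,m\geq0\\ l+m=k}}w_{lm}^2.
\]
\end{lemma}

\begin{proof}
The generating function $G=(1-xz+z^2)^{-1}$ satisfies
$G+x\,\partial_xG=(1+z^2)G^2$. At $x=N$, the coefficient of $z^k$ reads
\[
  d_k(1+\alpha_k)=\sum_{l+m=k}(d_ld_m+d_{l-1}d_{m-1}).
\]
Divide by $d_k$ and use \eqref{eq:dim}.
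\end{proof}

As $w_{lm}\geq1$, the lemma gives $\alpha_k\geq k$, and hence the Poincar\'e
inequality
\begin{equation}\label{eq:poincare}
  \|x-h(x)\1\|_2^2\leq\E(x,x),\qquad x\in D(\E).
\end{equation}

\section{The trilinear Sobolev inequality}\label{sect:sobolev}

We shall twice use the following inequality for rectangular matrices:
\begin{equation}\label{eq:triangle}
  \Bigl|\sum_{\mu,\nu,\rho}A_{\mu\nu}B_{\nu\rho}C_{\rho\mu}\Bigr|
  =|\Tr(ABC)|\leq\|A\|_{S_2}\|B\|_{S_2}\|C\|_{S_2}.
\end{equation}

\begin{proposition}[Block estimate]\label{prop:block}
Let $l,m,n\geq0$, and let $a\in V_{l+m}$, $b\in V_{m+n}$ and $c\in V_{n+l}$
have $L_2$-norm one. Then
\[
  |h(abc)|\leq w_{lm}w_{mn}w_{nl}.
\]
\end{proposition}

\begin{proof}
\emph{The case $N\geq3$.}
Put $\sigma=\varepsilon_{lm}+\varepsilon_{mn}+\varepsilon_{nl}$. Induction in
$d_{k+1}=Nd_k-d_{k-1}$ gives $d_{k-1}\leq\frac25d_k$ for all $k\geq0$, so
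$\sigma\leq\frac{12}{25}<\frac12$.

Consider the vector
\[
  \omega=\sum_{i,j,k}(e_i\otimes e_j)\otimes(e_j\otimes e_k)\otimes(e_k\otimes e_i)
\]
in $(H_l\otimes H_m)\otimes(H_m\otimes H_n)\otimes(H_n\otimes H_l)$. It is
fixed by
\[
  (u^l\otimes\overline{u^m})\otimes(u^m\otimes\overline{u^n})
  \otimes(u^n\otimes\overline{u^l}),
\]
as one sees by summing first over $j$ and $k$, using the unitarity of
$\overline{u^m}$ and $\overline{u^n}$, and then over $i$, using that of $u^l$.
For operators $X,Y,Z$ on the three bracketed spaces,
\begin{equation}\label{eq:omega}
  \ip{\omega}{(X\otimes Y\otimes Z)\omega}
  =\sum_{i,i',j,j',k,k'}X_{ij,i'j'}\,Y_{jk,j'k'}\,Z_{ki,k'i'}.
\end{equation}
Applying \eqref{eq:triangle} with $\mu=(i,i')$, $\nu=(j,j')$ and
$\rho=(k,k')$, we get
\begin{equation}\label{eq:numerator}
  |\ip{\omega}{(X\otimes Y\otimes Z)\omega}|
  \leq\|X\|_{S_2}\|Y\|_{S_2}\|Z\|_{S_2}.
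\end{equation}

Let $v_1,v_2,v_3$ be the copies of $u^{l+m},u^{m+n},u^{n+l}$ inside the three
bracketed representations, and let $\pi_1,\pi_2,\pi_3$ be the orthogonal
projections onto them. These projections are intertwiners, so
\[
  \xi=(\pi_1\otimes\pi_2\otimes\pi_3)\omega
\]
is a fixed vector of $v_1\otimes v_2\otimes v_3$. We have
$\|\omega\|^2=d_ld_md_n$, and \eqref{eq:omega} and \eqref{eq:dim} give
\[
  \ip{\omega}{((I-\pi_1)\otimes I\otimes I)\omega}
  =d_n\Tr(I-\pi_1)=\varepsilon_{lm}\,d_ld_md_n,
\]
and similarly for $\pi_2$ and $\pi_3$. Commuting projections satisfy the union
bound $I-p_1p_2p_3\leq(I-p_1)+(I-p_2)+(I-p_3)$. Therefore
\begin{equation}\label{eq:union}
  \|\xi\|^2\geq(1-\sigma)\,d_ld_md_n>0.
\end{equation}

Write $a=\Fou_{v_1}(X)$, $b=\Fou_{v_2}(Y)$ and $c=\Fou_{v_3}(Z)$, and extend
$X,Y,Z$ by zero outside the ranges of $\pi_1,\pi_2,\pi_3$. The numerator in
\eqref{eq:triple} is then equal to \eqref{eq:omega}. By \eqref{eq:numerator},
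\eqref{eq:union}, \eqref{eq:plancherel} and \eqref{eq:dim},
\[
  |h(abc)|
  \leq\frac{\sqrt{d_{l+m}d_{m+n}d_{n+l}}}{(1-\sigma)\,d_ld_md_n}
  =\frac{\sqrt{(1-\varepsilon_{lm})(1-\varepsilon_{mn})(1-\varepsilon_{nl})}}
        {1-\sigma}
  \leq\frac{e^{-\sigma/2}}{1-\sigma}.
\]
Since $e^{-3/4}<\frac12$, convexity gives $e^{-3\sigma/2}\leq1-\sigma$ on
$[0,\frac12]$. Hence $|h(abc)|\leq e^\sigma$. Finally
$e^\sigma\leq w_{lm}w_{mn}w_{nl}$, because
$\frac12\log\frac{1+\varepsilon}{1-\varepsilon}\geq\varepsilon$ for
$0\leq\varepsilon<1$.

\smallskip
\emph{The case $N=2$.}
As $h$ is a trace, we may permute $a,b,c$ cyclically and assume that $n\leq l$
and $n\leq m$. Take $v_1=u^{l+m}$, $v_2=u^{m+n}$ and $v_3=u^{n+l}$, and let $J$
be an isometric intertwiner from $\overline{v_1}$ into $v_2\otimes v_3$. Since
$\sum_ie_i\otimes e_i$ is fixed by $v_1\otimes\overline{v_1}$, we may use
$\xi=\sum_ie_i\otimes Je_i$ in \eqref{eq:triple}. Here $\|\xi\|^2=d_{l+m}$, and
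by Cauchy--Schwarz the numerator
$\sum_{i,j}X_{ij}\,(J^*(Y\otimes Z)J)_{ij}$ has modulus at most
$\|X\|_{S_2}\|Y\|_{S_2}\|Z\|_{S_2}$. With \eqref{eq:plancherel} and $d_k=k+1$,
this yields
\begin{equation}\label{eq:N2}
  |h(abc)|^2\leq\frac{d_{m+n}d_{n+l}}{d_{l+m}}
  =\frac{d_ld_m}{d_{l+m}}\Bigl(1+\frac n{m+1}\Bigr)\Bigl(1+\frac n{l+1}\Bigr).
\end{equation}
The first factor is at most $w_{lm}^2$ by \eqref{eq:dim}. The second is at most
$w_{mn}^2=1+\frac{2mn}{m+n+1}$: this is trivial if $n=0$, and if
$1\leq n\leq m$ it follows from $m+n+1\leq2m(m+1)$. In the same way, the third
is at most $w_{nl}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Suppose first that $a,b,c$ are polynomials. For $l,m\geq0$ put
$A_{lm}=w_{lm}\|a_{l+m}\|_2$, and define $B$ and $C$ from $b$ and $c$ in the
same way. By Lemma~\ref{lem:identity},
\[
  \|A\|_{S_2}^2=\sum_{k\geq0}(1+\alpha_k)\|a_k\|_2^2=\|a\|_\E^2,
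\]
and likewise for $B$ and $C$. Only the triples \eqref{eq:admissible} contribute
to $h(abc)$, so Proposition~\ref{prop:block} and \eqref{eq:triangle} give
\[
  |h(abc)|\leq\sum_{l,m,n\geq0}|h(a_{l+m}b_{m+n}c_{n+l})|
  \leq\sum_{l,m,n\geq0}A_{lm}B_{mn}C_{nl}
  \leq\|a\|_\E\|b\|_\E\|c\|_\E.
\]
When two of the variables are fixed in $L_\infty(\OF)$, the form $h(abc)$ is
$L_2$-continuous in the third. The truncations $\sum_{k\leq K}x_k$ converge to
$x$ in $L_2$ and do not increase $\|\cdot\|_\E$. We may therefore drop the
polynomial assumption for $a$, then for $b$, and then for $c$.
\end{proof}

\section{The cubic majorant and the logarithmic Sobolev inequality}
\label{sect:lsi}

\begin{proposition}\label{prop:lsi}
If $x\in L_\infty(\OF)\cap D(\E)$ is positive, then $\Ent(x^2)\leq2\E(x,x)$.
\end{proposition}

\begin{proof}
Assume $x\neq0$ and fix any $E>\E(x,x)$. By \eqref{eq:poincare},
$Q=(E-\|x-h(x)\1\|_2^2)^{1/2}$ is a positive number. Put $\lambda=h(x)+Q>0$ and
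$y=x-\lambda\1$, so that
\[
  h(y)=-Q,\qquad h(y^2)=E,\qquad \E(y,y)<E.
\]
With $R=E/Q$, we have
\begin{align*}
  \|R\1+y\|_\E^2&\leq R^2-2RQ+2E=R^2,\\
  h\bigl((R\1+y)^3\bigr)&=R^3-3R^2Q+3RE+h(y^3)=R^3+h(y^3).
\end{align*}
Theorem~\ref{thm:sobolev} with $a=b=c=R\1+y$ thus shows that $h(y^3)\leq0$.

Let $f(s)=s^2\log(s^2/\lambda^2)-s^2+\lambda^2$ for $s\geq0$. Then
$f(\lambda)=0$ and $f'(s)=4s\log(s/\lambda)$, so $f\geq0$. Since
$f^{(4)}(s)=-4/s^2<0$, Taylor's formula at $\lambda$ gives the cubic majorant
\[
  f(s)\leq2(s-\lambda)^2+\frac2{3\lambda}(s-\lambda)^3,\qquad s\geq0.
\]
Consequently
\[
  \Ent(x^2)=h(f(x))-f(\|x\|_2)
  \leq2h(y^2)+\frac2{3\lambda}h(y^3)\leq2E.
\]
Now let $E$ decrease to $\E(x,x)$.
\end{proof}

\section{Hypercontractivity}\label{sect:hc}

It remains to run Gross's argument \cite{Gro75} in its tracial form
\cite{OZ99}. We begin with the Stroock--Varopoulos inequality.

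\begin{lemma}\label{lem:SV}
Let $q>1$, and let $x\in\Pol(\OF)$ be positive and invertible in
$L_\infty(\OF)$. Then $x^{q/2}\in D(\E)$ and
\[
  \E(x^{q/2},x^{q/2})\leq\frac{q^2}{4(q-1)}\,h(x^{q-1}Lx).
\]
\end{lemma}

\begin{proof}
Fix $t>0$, and let $z=\sum_is_ip_i$ be a positive element of $L_\infty(\OF)$
with finite spectrum and spectral projections $p_i$. The numbers
$m_{ij}=h(p_iP_t(p_j))$ are nonnegative and symmetric, and
$\sum_jm_{ij}=h(p_i)$. Hence, for real functions $f$ and $g$,
\[
  h\bigl(f(z)(I-P_t)g(z)\bigr)
  =\frac12\sum_{i,j}m_{ij}\bigl(f(s_i)-f(s_j)\bigr)\bigl(g(s_i)-g(s_j)\bigr).
\]
Cauchy--Schwarz, applied to $\int_{s_j}^{s_i}s^{q/2-1}\,ds$, gives
\[
  (s_i^{q/2}-s_j^{q/2})^2
  \leq\frac{q^2}{4(q-1)}(s_i^{q-1}-s_j^{q-1})(s_i-s_j).
\]
It follows that
\[
  h\bigl(z^{q/2}(I-P_t)z^{q/2}\bigr)
  \leq\frac{q^2}{4(q-1)}\,h\bigl(z^{q-1}(I-P_t)z\bigr).
\]
By approximation in operator norm, this also holds for $z=x$. Divide by $t$ and
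let $t\downarrow0$, using monotone convergence in the eigenspace expansion on
the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
Put $q=q(t)=1+(p-1)e^{2t}$. The condition on $t$ says that $r\leq q(t)$, so for
sufficiency it is enough to prove
\begin{equation}\label{eq:goal}
  \|P_tx\|_{q(t)}\leq\|x\|_p,\qquad x\in\Pol(\OF).
\end{equation}
First let $x\geq\delta\1$ for some $\delta>0$. Then $y=P_tx\geq\delta\1$ is a
polynomial that depends smoothly on $t$. Since $q'=2(q-1)$, differentiation
under the trace gives
\[
  \frac{d}{dt}\log\|P_tx\|_{q(t)}
  =\frac1{h(y^q)}\left(\frac{2(q-1)}{q^2}\Ent(y^q)-h(y^{q-1}Ly)\right).
\]
The right-hand side is nonpositive, by Proposition~\ref{prop:lsi} for $y^{q/2}$
and Lemma~\ref{lem:SV}. This proves \eqref{eq:goal} for such $x$, and hence for
every positive element of the norm closure of $\Pol(\OF)$, since these are norm
limits of elements $z^*z+\delta\1$ with $z\in\Pol(\OF)$.

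For a general polynomial $x$ we use $2$-positivity, as in \cite{Aud09}.
Applying $P_t$ entrywise to the positive matrix
$\left(\begin{smallmatrix}|x^*|&x\\x^*&|x|\end{smallmatrix}\right)$ gives a
positive matrix, so $P_tx=(P_t|x^*|)^{1/2}\,T\,(P_t|x|)^{1/2}$ for a
contraction $T\in L_\infty(\OF)$. By H\"older's inequality and the positive
case,
\[
  \|P_tx\|_q\leq\bigl\|P_t|x^*|\bigr\|_q^{1/2}\,\bigl\|P_t|x|\bigr\|_q^{1/2}
  \leq\|x\|_p.
\]

For necessity, take a self-adjoint $v\in V_1$ with $\|v\|_2=1$. Then $h(v)=0$
and $P_tv=e^{-t}v$, so as $\eta\to0$,
\begin{align*}
  \|\1+\eta v\|_p^2&=1+(p-1)\eta^2+O(\eta^3),\\
  \|P_t(\1+\eta v)\|_r^2&=1+(r-1)e^{-2t}\eta^2+O(\eta^3).
\end{align*}
If $P_t$ is a contraction from $L_p$ to $L_r$, then $(r-1)e^{-2t}\leq p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
By homogeneity, assume $\|x\|_2=1$. For $t>0$ put $p=1+e^{-2t}\in(1,2)$.
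Theorem~\ref{thm:hc} gives $\|P_tx\|_2\leq\|x\|_p\leq1$, and so
\[
  h(|x|^2-|x|^p)\leq1-\|x\|_p^2\leq1-\|P_tx\|_2^2\leq2t\,\E(x,x).
\]
Divide by $2-p=1-e^{-2t}$ and let $t\downarrow0$. For each $s\geq0$, the
quotient $(s^2-s^p)/(2-p)$ is at least $s^2-s$ and increases to $s^2\log s$. By
monotone convergence, $\frac12\Ent(|x|^2)\leq\E(x,x)$.

The constant is optimal because, with $v$ as above, $x=\1+\eta v$ satisfies
$\E(x,x)=\eta^2$ and $\Ent(x^2)=2\eta^2+O(\eta^3)$.
\end{proof}

\end{document}
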